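\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Riesz bases for the harmonic oscillator\\ with a bounded complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We solve the basis problem for the root vectors of the
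one dimensional harmonic oscillator with a bounded complex potential $b$.
They contain a Riesz basis if $b$ is uniformly continuous, whatever its size.
They may contain no basis at all, even if $b$ is smooth and $|b|<1$ everywhere.
For every bounded $b$ a basis exists exactly when the spectrum is uniformly discrete,
and at most $O(\log N)$ of the first $N$ eigenvalues have to be grouped in parentheses.
\\[1.5mm]
{\sc AMS subject classification}: 34L10, 47A55, 47B35, 81Q12.

\section{Introduction}

A central problem for a non-selfadjoint operator is whether every vector can be expanded
in its eigenvectors and generalized eigenvectors, the \emph{root vectors}.
For bounded perturbations of a semibounded selfadjoint operator with simple eigenvalues
this is classical when the gaps tend to infinity, see Kato \cite{Ka}, Chapter V.
The first case left out is that of equal gaps, and its model is
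\begin{equation}\label{L}
L=-\partial_{xx}+x^2+b(x),\qquad x\in\R,\qquad b\in L^\infty(\R;\C).
\end{equation}

The theorems of Katsnelson \cite{Kt} and Markus--Matsaev (see \cite{M}) give for \eqref{L}
a Riesz basis \emph{with parentheses}: the expansion converges once the eigenvalues
are collected in suitable finite groups. They do not say whether grouping is necessary.
Adduci--Mityagin \cite{AM} removed the parentheses for $b\in L^p$, $2\le p<\infty$, and for
\begin{equation}\label{small}
\|b\|_\infty<1,
\end{equation}
that is, for potentials smaller than half the gap.
Further results are due to Shkalikov \cite{Sh} and Mityagin--Siegl \cite{MS1}, \cite{MS2}.
To dispense with parentheses they need the perturbation to be small on the high Hermite functions,
which excludes potentials like $\ii\kappa\,{\rm sign}(x)$ or $\ii\kappa\sin x$ with $\kappa$ large.
For the unbounded potential $b=\ii x$ there is no basis, see Mityagin--Siegl--Viola \cite{MSV}.

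This leaves the question whether the root vectors of \eqref{L} contain a Riesz basis for
\emph{every} bounded potential. To our knowledge it has remained open since \cite{AM}.
For abstract bounded perturbations, direct sums of $2\times2$ matrices, of the kind considered
in \cite{AM}, show that \eqref{small} cannot be relaxed. Such operators, however, are not potentials.

\smallskip

Equally spaced frequencies and a perturbation which is bounded but not smoothing are also the
obstacle to KAM theory for derivative wave equations.
Berti--Biasco--Procesi \cite{BBP1}, \cite{BBP} overcame it through the \emph{quasi-T\"oplitz} property
(see also \cite{PX}, \cite{EK}). At high modes the perturbation does not become small,
but it becomes invariant under translation of the indices.
It then shifts neighbouring frequencies by the same amount, and the shift cancels in their differences.

In this paper we use that idea to answer the question above.
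We show that every bounded potential is nearly T\"oplitz in the Hermite basis,
except near boundedly many indices in each dyadic interval.
Away from those indices no parentheses are needed. At those indices the basis property can really fail.

\subsection{Main results}

Let $h_j$, $j\in\N=\{0,1,\dots\}$, be the normalized real Hermite functions, so that
$(-\partial_{xx}+x^2)h_j=(2j+1)h_j$. The operator $L$ has compact resolvent on $L^2(\R)$.
We list its eigenvalues $\lambda_0,\lambda_1,\dots$ with algebraic multiplicity,
by non-decreasing real part. We write $P(\lambda)$ for the Riesz projection of an eigenvalue $\lambda$.
A root vector is a nonzero vector in the range of some $P(\lambda)$, and ``simple'' means algebraically simple.

\begin{theorem}\label{thm1}
Let $b\in L^\infty(\R;\C)$. There are a constant $C$, depending only on $\|b\|_\infty$,
and a set $\cS\subset\N$ with
\begin{equation}\label{sparse}
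\#\big(\cS\cap[N,2N]\big)\le C\qquad\forall N\ge1,
\end{equation}
such that the following holds.
\begin{itemize}
\item[(i)] If $j\notin\cS$, then $\lambda_j$ is simple, $\|P(\lambda_j)\|\le C$, and
$|\lambda_j-(2j+1)-\int bh_j^2|<1/4$.
\item[(ii)] Divide $\N$ into groups: the singletons $\{j\}$ with $j\notin\cS$,
and the maximal strings of consecutive elements of $\cS$.
Equal eigenvalues have their indices in the same group. If $Q_I$ is the Riesz projection of
$\{\lambda_j:j\in I\}$, then for all $f$
\begin{equation}\label{riesz}
f=\sum_IQ_If\ \ \text{unconditionally},\qquad
C^{-1}\|f\|^2\le\sum_I\|Q_If\|^2\le C\|f\|^2 .
\end{equation}
\item[(iii)] The following are equivalent:
{\rm(a)} the root vectors contain a Schauder basis;
{\rm(b)} they contain a Riesz basis;
{\rm(c)} $\inf\{|\lambda_i-\lambda_j|:\lambda_i\ne\lambda_j\}>0$.
\end{itemize}
\end{theorem}

The exceptional set is finite as soon as $b$ is continuous in the mean at the scale of the
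wavelength of the Hermite functions, namely
\begin{equation}\label{cont}
\lim_{R\to\infty}\frac1R\int_{-R}^R|b(x+s/R)-b(x)|\,dx=0\qquad\forall s>0 .
\end{equation}

\begin{theorem}\label{thm2}
Let $b\in L^\infty(\R;\C)$ satisfy \eqref{cont}. Then all but finitely many eigenvalues are simple,
$$
\lambda_j=2j+1+\int_\R bh_j^2\,dx+o(1),
$$
and the root vectors of $L$ contain a Riesz basis of $L^2(\R)$.
\end{theorem}

Without \eqref{cont} the answer is negative.

\begin{theorem}\label{thm3}
Let $J_1<J_2<\dots$ be positive integers with $J_{\ell+1}/J_\ell\to\infty$.
There is $b\in C^\infty(\R;\C)$ with
$$
|b(x)|<1,\qquad b(-x)=\overline{b(x)}\qquad\forall x\in\R,
$$
such that all the eigenvalues of $L$ are real and simple, and
$$
\lambda_{J_\ell+1}-\lambda_{J_\ell}\to0,\qquad\|P(\lambda_{J_\ell})\|\to\infty .
$$
The eigenfunctions of $L$ are not a basis, in any order.
\end{theorem}

Some remarks on these statements are in order.

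\begin{enumerate}
\item {\bf Size of the potential.} Theorems \ref{thm1} and \ref{thm2} require no smallness and no decay.
By Theorem \ref{thm3}, the constant in \eqref{small} is optimal among potentials,
and \eqref{small} cannot even be replaced by the pointwise inequality.

\item {\bf The continuity condition.} Condition \eqref{cont} holds for a bounded $b$ which is
uniformly continuous, or of bounded variation, or periodic and merely measurable,
or in some $L^p$ with $p<\infty$, or $C^1$ with $b'(x)=o(|x|)$.
It is preserved by sums and products.
So it covers $\ii\kappa\,{\rm sign}(x)$ and $\ii\kappa\sin x$ for every $\kappa$.

\item {\bf Number of parentheses.} By \eqref{sparse} the groups have bounded length,
and only $O(\log N)$ of the first $N$ eigenvalues are exceptional.
In Theorem \ref{thm3} the set $\cS$ must contain $J_\ell$ for all large $\ell$,
and the ratios $J_{\ell+1}/J_\ell$ may diverge as slowly as we please.
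Hence $\log N$ cannot be replaced by any function which is $o(\log N)$.

\item {\bf Reversibility.} If $b(-x)=\overline{b(x)}$ (${\cal PT}$-symmetry), the involution
$f(x)\mapsto\overline{f(-x)}$ commutes with $L$, and the spectrum is symmetric about the real axis.
For $j\notin\cS$ the eigenvalue $\lambda_j$ is alone in a vertical strip (Theorem \ref{abstract}), so it is real.
Thus at most $O(\log N)$ of the first $N$ eigenvalues are non-real, and only finitely many under \eqref{cont}.
Under \eqref{small} they are all real, by Caliceti--Graffi--Sj\"ostrand \cite{CGS}.
The operator of Theorem \ref{thm3} has real simple spectrum but is not similar to a selfadjoint one.

\item {\bf The criterion.} Statement (iii) involves only the spectrum of $L$.
For Hill operators, the criteria of Gesztesy--Tkachenko \cite{GT} and Djakov--Mityagin \cite{DM}
compare two spectra. We do not treat oscillators in higher dimension.
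\end{enumerate}

Theorem \ref{thm3} rests on an explicit potential of modulus one with a multiple eigenvalue.
We obtain it by the old device, going back to von Neumann and Wigner, of choosing the eigenfunction first.
We shall use throughout the identities
\begin{equation}\label{ladder}
h_j'=\sqrt{2j}\,h_{j-1}-xh_j=xh_j-\sqrt{2j+2}\,h_{j+1},\qquad
\sqrt2\,xh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}.
\end{equation}

\begin{proposition}\label{jordan}
Let $u_J:=h_J+\ii h_{J+1}$ and $w_J:=\overline{u_J}/u_J$.
Then $w_J$ is smooth, $|w_J|=1$ and $w_J(-x)=\overline{w_J(x)}$.
For $b=w_J$ we have $Lu_J=(2J+2)u_J$, and this eigenvalue is not simple.
\end{proposition}

\begin{proof}
At a zero of $u_J$ we would have $h_J=h_J'=0$ by \eqref{ladder}, which is impossible.
The symmetry follows from $u_J(-x)=(-1)^J\overline{u_J(x)}$. Next,
$$
(-\partial_{xx}+x^2-2J-2)u_J=-h_J+\ii h_{J+1}=-w_Ju_J .
$$
By conjugation, $\overline{u_J}$ is an eigenfunction of $L^*$ with the same eigenvalue.
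If the eigenvalue were simple, its projection would be $f\mapsto c\,(\int fu_J)\,u_J$.
This map annihilates $u_J$, because $\int u_J^2=0$. That is a contradiction.
\end{proof}

\subsection{About the proofs}

\noindent{\bf Matrix formulation.} In the Hermite basis $L=2H+1$, where
\begin{equation}\label{HB}
H=T+B,\qquad T={\rm diag}(j),\qquad B_{i,k}=\frac12\int_\R b\,h_ih_k\,dx,\qquad\|B\|\le\frac12\|b\|_\infty .
\end{equation}
To study $H$ near a large index $J$ we translate $J$ to the origin and let $J\to\infty$.
This is the method of limit operators, see \cite{RRS}.
Since $T$ has compact resolvent, convergence of the entries of $B$ already gives convergence
of the resolvents in norm.

\smallskip\noindent{\bf T\"oplitz limits.} If the limit of $B$ is a T\"oplitz matrix, the limit of $H$ is
$-\ii\partial_\varphi+a(\varphi)$ on the circle. An integrating factor conjugates it to constant coefficients,
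however large $a$ is. Such conjugations are classical, see Rozenblum \cite{R}.
This step replaces the smallness condition \eqref{small}.

\smallskip\noindent{\bf Quasi-T\"oplitz property.} The differences $B_{i+1,k+1}-B_{i,k}$ were used by
Liang--Wang \cite{LW} and Haus--Wang \cite{HW} for the reducibility of the forced selfadjoint oscillator.
They prove that these differences decay, under a bound on the derivative of the potential.
For a bounded potential they need not tend to zero.
What survives is an $\ell^2$ bound along each diagonal on every dyadic interval (Lemma \ref{bessel}).
This is the main estimate of the paper.

\smallskip\noindent{\bf The exceptional indices.} Every limit of $B$ commutes with $\cos\varphi$.
So every limit of $H$ is a $2\times2$ first order system with separated boundary conditions,
and its eigenspaces are one dimensional. Therefore close eigenvalues of $L$ have almost parallel eigenfunctions.
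This gives the criterion (iii). The counterexample is obtained by placing the potentials $w_{J_\ell}$ on disjoint sets.

\section{Matrix formalism}\label{sec:form}

We work on $\ell^2(\Z)$, with basis $(e_j)$ and $Te_j=je_j$.
Let $\cB_\beta$ be the set of operators of norm at most $\beta$.
We write $B_n\rightharpoonup B$ if all the matrix entries converge.
Every sequence in $\cB_\beta$ has a subsequence which converges in this sense to an element of $\cB_\beta$.
For $B\in\cB_\beta$ the operator $T+B$ has compact resolvent, and
\begin{equation}\label{far}
\|(T+B-z)^{-1}\|\le(|\im z|-\beta)^{-1}\qquad\text{if }|\im z|>\beta .
\end{equation}
The translate $B^{[J]}$ has entries $B^{[J]}_{i,k}:=B_{i+J,k+J}$.
The operators $T+B^{[J]}$ and $T+B-J$ are unitarily equivalent.
A \emph{limit} of $B$ is an operator $B_\infty$ such that $B^{[J_n]}\rightharpoonup B_\infty$ for some $J_n\to+\infty$.

An operator $B$ on $\ell^2(\N)$ is extended by zero to $\ell^2(\Z)$, and $H$ always denotes $T+B$ on $\ell^2(\N)$.
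On $\ell^2(\Z)$ we have $T+B=H\oplus{\rm diag}(j)_{j<0}$.
Hence $H$ and $T+B$ have the same eigenvalues and root vectors in $\re z>-1$,
and resolvent bounds for $T+B$ hold also for $H$.

\begin{lemma}{\bf (Continuity)}\label{conv}
Let $B_n\rightharpoonup B$ in $\cB_\beta$.
\begin{itemize}
\item[(i)] If a compact set $Z$ does not meet the spectrum of $T+B$, then $(T+B_n-z)^{-1}$ exists on $Z$
for large $n$ and converges in norm to $(T+B-z)^{-1}$, uniformly on $Z$.
In particular, a closed contour in $Z$ encloses the same number of eigenvalues of $T+B_n$ and of $T+B$ for large $n$.
\item[(ii)] If $(T+B_n)\phi_n=z_n\phi_n$, $\|\phi_n\|=1$ and $z_n\to z$,
then a subsequence of $\phi_n$ converges in norm to an eigenvector of $T+B$ with eigenvalue $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta:=\ii(\beta+1)$, and let $K,R_n,R$ be the resolvents at $\zeta$ of $T$, $T+B_n$, $T+B$.
The operator $K$ is a norm limit of its finite truncations, so $\|K(B_n-B)K\|\to0$.
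Since $\|R_n\|,\|R\|\le1$,
$$
R-R_n=R_n(B_n-B)R=(1-R_nB_n)\,K(B_n-B)K\,(1-BR)\to0\quad\text{in norm}.
$$
A point $z$ is outside the spectrum of $T+B$ if and only if $1-(z-\zeta)R$ is invertible,
and then $(T+B-z)^{-1}=R(1-(z-\zeta)R)^{-1}$. The same holds for $B_n$.
This proves the convergence in (i). The Riesz projections then converge in norm, so their ranks eventually agree.
For (ii), note that $\phi_n=(z_n-\zeta)R_n\phi_n$ and that $R$ is compact.
\end{proof}

We identify $\ell^2(\Z)$ with $L^2(\T)$, $\T=\R/2\pi\Z$, by $e_j\leftrightarrow e^{\ii j\varphi}$.
Then $T=-\ii\partial_\varphi$, with domain $H^1(\T)$.

\begin{lemma}{\bf (T\"oplitz matrices)}\label{top}
Let $B\in\cB_\beta$ satisfy $B_{i+1,k+1}=B_{i,k}$ for all $i,k\in\Z$, and let $d:=B_{0,0}$.
Then the spectrum of $T+B$ is $\Z+d$, it is simple, and
$$
\|(T+B-z)^{-1}\|\le e^{4\pi\beta}/\dist(z,\Z+d).
$$
\end{lemma}

\begin{proof}
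$B$ commutes with $e^{\ii\varphi}$, so it is the multiplication by a function $a$ with $\|a\|_\infty\le\beta$ and mean $d$.
The function $G(\varphi):=\exp\big(-\ii\int_0^\varphi(a-d)\big)$ is periodic and Lipschitz,
and $|G^{\pm1}|\le e^{2\pi\beta}$. Differentiating gives $T+B=G(T+d)G^{-1}$.
\end{proof}

\section{Quasi-T\"oplitz matrices}

We need only a local and qualitative version of the notion of \cite{BBP},
because we do not have to propagate it along an iteration.

\begin{definition}{\bf (Quasi-T\"oplitz)}\label{defqt}
Let $0<\eta\le1$. An integer $J$ is \emph{$\eta$-regular} for $B$ if
$$
|B_{i+1,k+1}-B_{i,k}|\le\eta\qquad\text{whenever }|i-J|,\,|k-J|\le1/\eta .
$$
Otherwise it is \emph{$\eta$-singular}. A bounded operator on $\ell^2(\N)$ is \emph{quasi-T\"oplitz}
if, for every $\eta$, only finitely many $J\in\N$ are $\eta$-singular.
\end{definition}

\begin{lemma}{\bf (Spectrum near a regular index)}\label{local}
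For $\beta>0$ and $0<\e\le1/8$ there is $\eta=\eta(\beta,\e)$ with the following property.
Let $B\in\cB_\beta$, let $J$ be $\eta$-regular, and set $c_J:=J+B_{J,J}$. Then the strip
$$
\Sigma_J:=\{z:|\re(z-c_J)|\le1/2\}
$$
contains exactly one eigenvalue of $T+B$. It is simple, and its distance from $c_J$ is less than $\e$. Moreover
\begin{equation}\label{line}
\|(T+B-z)^{-1}\|\le\frac{(\beta+2)(4e^{4\pi\beta}+1)}{1+|\im z|}\qquad\forall z\in\partial\Sigma_J .
\end{equation}
\end{lemma}

\begin{proof}
By translation we may take $J=0$. Suppose that the conclusion fails for operators $B_n\in\cB_\beta$
for which $0$ is $1/n$-regular. Along a subsequence $B_n\rightharpoonup B$. The matrix $B$ is T\"oplitz,
and $(B_n)_{0,0}\to d:=B_{0,0}$. By Lemma \ref{top}, the compact set
$$
Z:=\{z:|\re(z-d)|\le3/4,\ |\im z|\le\beta+1,\ |z-d|\ge\e/2\}
$$
does not meet the spectrum of $T+B$. By Lemma \ref{conv}, for large $n$ the operator $T+B_n$ has no eigenvalue in $Z$
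and exactly one, which is simple, in $|z-d|<\e/2$. By \eqref{far} it has none with $|\im z|>\beta$.

For large $n$, the points of the boundary of the strip with $|\im z|\le\beta+1$ lie in $Z$,
at distance at least $1/4$ from $\Z+d$. There the resolvent of $T+B_n$ is bounded by $4e^{4\pi\beta}+1$.
At the other points of the boundary, \eqref{line} follows from \eqref{far}.
So the conclusion holds for $B_n$ when $n$ is large, a contradiction.
\end{proof}

\section{An abstract basis theorem}

Let $B$ be an operator on $\ell^2(\N)$ with $\|B\|\le\beta$.
Let $\mu_0,\mu_1,\dots$ be the eigenvalues of $H$, with multiplicity and by non-decreasing real part.
They lie in the half strip $\re z\ge-\beta$, $|\im z|\le\beta$. We set $\eta_0:=\eta(\beta,1/8)$ and
\begin{equation}\label{defS}
\cS:=\{j\in\N:\ j<\beta+1\ \text{ or }\ j\text{ is $\eta_0$-singular}\}.
\end{equation}
We assume:
\begin{description}
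\item[(A)] {\sc Short singular strings.} Every string of consecutive integers in $\cS$ has at most $D$ elements, where $D\ge1$.
\end{description}
We divide $\N$ into groups as in Theorem \ref{thm1}(ii).

\begin{theorem}{\bf (Basis theorem)}\label{abstract}
Assume {\rm(A)}. Then, with a constant $C=C(\beta,D)$:
\begin{itemize}
\item[(i)] For $j\notin\cS$, the eigenvalue $\mu_j$ is simple, it is the only one in $\Sigma_j$, and $|\mu_j-j-B_{j,j}|<1/8$.
\item[(ii)] Equal eigenvalues have their indices in the same group, and the Riesz projections $Q_I$ of the groups
satisfy $\|Q_I\|\le C$ and \eqref{riesz}.
\item[(iii)] If the distances between distinct eigenvalues have a positive lower bound,
the root vectors of $H$ contain a Riesz basis.
\item[(iv)] If $B$ is quasi-T\"oplitz, then $\cS$ is finite, $\mu_j-j-B_{j,j}\to0$,
and the root vectors of $H$ contain a Riesz basis.
\end{itemize}
\end{theorem}

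\section{Proof of Theorem \ref{abstract}}

In this section $C$ denotes constants depending only on $\beta$ and $D$.

\subsection{Counting the eigenvalues}

Let $J\notin\cS$. Since $J\ge\beta+1$, the strip $\Sigma_J$ lies in $\re z>0$, and Lemma \ref{local} applies to $H$.
The index $J$ is also $\eta_0$-regular for $tB$, $0\le t\le1$.
Hence the line
$$
\re z=J+t\re B_{J,J}-1/2
$$
contains no eigenvalue of $T+tB$. The eigenvalues of $T+tB$ on $\ell^2(\N)$ which lie to its left
stay in a fixed bounded set. Their number is the rank of a Riesz projection which depends continuously on $t$,
so it is constant. For $t=0$ it equals $J$.

Thus exactly $J$ eigenvalues of $H$ lie to the left of $\Sigma_J$.
The one in $\Sigma_J$ is therefore $\mu_J$. This proves (i).

\subsection{The projections of the groups}

To each group $I=\{p,\dots,q\}$ we attach a rectangle, with horizontal sides on $|\im z|=\beta+1$.
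\begin{itemize}
\item If $I=\{p\}$ with $p\notin\cS$, the vertical sides lie on $\partial\Sigma_p$.
\item If $I\subset\cS$, the right side lies on the left boundary of $\Sigma_{q+1}$.
The left side lies on the right boundary of $\Sigma_{p-1}$, or on $\re z=-\beta-1$ if $p=0$.
\end{itemize}
By the previous count, $p$ eigenvalues lie to the left of the left side and $q+1$ to the left of the right side.
So the two sides are in the correct order, and the rectangle encloses exactly $\mu_p,\dots,\mu_q$.
In particular, equal eigenvalues belong to the same group.

On the boundary $\Gamma_I$ of the rectangle we have $|z-p|\le C$, by (A).
We also have $\|(H-z)^{-1}\|\le C$ there, by \eqref{far}, \eqref{line}, and the bound
$\|(H-z)^{-1}\|\le(\dist(z,\N)-\beta)^{-1}$, valid for $\dist(z,\N)>\beta$. Since
$$
(H-p)^mQ_I=-\frac1{2\pi\ii}\oint_{\Gamma_I}(z-p)^m(H-z)^{-1}dz,\qquad m=0,1,
$$
we get
\begin{equation}\label{Qb}
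\|Q_I\|+\|(H-p)Q_I\|\le C .
\end{equation}

Let $A_I:=T-p+\ii=(H-p)+(\ii-B)$. As $Q_I$ commutes with $H$, the bound \eqref{Qb} shows that
$Q_IA_I$ and $A_IQ_I$ have norm at most $C$. Hence
$$
\|Q_If\|\le C\|A_I^{-1}f\|,\qquad\|Q_I^*f\|\le C\|(A_I^*)^{-1}f\|=C\|A_I^{-1}f\| .
$$
Different groups have different $p$, so
$\sum_I\|A_I^{-1}f\|^2\le\|f\|^2\sum_{k\in\Z}(1+k^2)^{-1}$. We conclude that
\begin{equation}\label{up}
\sum_I\|Q_If\|^2+\sum_I\|Q_I^*f\|^2\le C\|f\|^2 .
\end{equation}
Now $\langle Q_If,g\rangle=\langle Q_If,Q_I^*g\rangle$. By Cauchy--Schwarz and \eqref{up}, for every finite family $F$ of groups,
\begin{equation}\label{low}
\Big\|\sum_{I\in F}Q_If\Big\|^2\le C\sum_{I\in F}\|Q_If\|^2 .
\end{equation}
By \eqref{up} and \eqref{low}, the series $\sum_IQ_If$ converges unconditionally and defines a bounded operator.

\subsection{Completeness and conclusion}

We show that this operator is the identity. Let $f$ be in the domain of $H$, let $J\notin\cS$ be large,
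and put $y:=\re c_J+1/2$. Let $\Gamma$ be the boundary of the square with vertices $\pm y\pm\ii y$.
It encloses exactly $\mu_0,\dots,\mu_J$. From $(H-z)^{-1}f=z^{-1}\big((H-z)^{-1}Hf-f\big)$ we get
$$
\sum_{I\subset[0,J]}Q_If-f=-\frac1{2\pi\ii}\oint_\Gamma(H-z)^{-1}Hf\,\frac{dz}z .
$$
On the right side of the square the resolvent is bounded by $C/(1+|\im z|)$, by \eqref{line}.
On the other three sides it is bounded by $1/(y-\beta)$.
So the integral is $O(y^{-1}\log y)$. By (A) we can let $J\to\infty$, and we obtain $\sum_IQ_If=f$.
By density this holds for all $f$. Together with \eqref{up} and \eqref{low}, this proves (ii).

\smallskip\noindent{\sc Proof of} (iii). Let $\delta\le1$ be a positive lower bound for the distances.
Let $X$ be the restriction of $H-p$ to the range of $Q_I$, which has dimension $n\le D$.
By \eqref{Qb}, $\|X\|\le C$. If $z$ is at distance $\delta/2$ from an eigenvalue of $X$,
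it is at distance at least $\delta/2$ from all of them. Therefore
$$
\|(X-z)^{-1}\|\le\frac{\|X-z\|^{n-1}}{|\det(X-z)|}\le C\delta^{-D}.
$$
Integrating, $\|P(\mu)f\|\le C\delta^{-D}\|Q_If\|$ for each eigenvalue $\mu$ of the group.
Also $Q_If$ is the sum of at most $D$ vectors $P(\mu)f$.
So \eqref{riesz} holds, with another constant, with the $P(\mu)$ in place of the $Q_I$.
The union of orthonormal bases of the ranges of the $P(\mu)$ is then a Riesz basis.

\smallskip\noindent{\sc Proof of} (iv). The set $\cS$ is finite by definition.
For each $\e$, all large $j$ are $\eta(\beta,\e)$-regular, so $|\mu_j-j-B_{j,j}|<\e$ by Lemma \ref{local} and (i).
Choose a basis of root vectors in the range of each of the finitely many $Q_I$ with $I\subset\cS$,
and a unit eigenvector in the range of each of the others. By \eqref{riesz} these vectors form a Riesz basis. \qed

\section{The matrix of a bounded potential}\label{sec:pot}

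From now on $B$ is the matrix \eqref{HB}, and $\beta:=\|b\|_\infty/2$. We may assume $\beta>0$.
By \eqref{ladder},
\begin{equation}\label{der}
(h_ih_k)'=\sqrt{2i}\,h_{i-1}h_k-\sqrt{2k+2}\,h_ih_{k+1}.
\end{equation}
The distance of $B$ from a T\"oplitz matrix is therefore measured by the numbers
$$
\gamma_{j,p}:=\int_\R b\,(h_jh_{j+p})'\,dx,\qquad j,p\in\N .
$$
The trivial bound is $|\gamma_{j,p}|\le C\beta\sqrt{j+p+1}$.
We shall see that the sum of the squares over $j\le N$ obeys the same bound as a single term with $j=N$.

We use the following classical facts (see \cite{F}, Section 1.9, and \cite{Sz}, Section 5.1).
For fixed $p\in\N$, the Laguerre functions
$$
\ell_j^p(y):=\sqrt{j!/(j+p)!}\;y^{p/2}e^{-y/2}L_j^{(p)}(y),\qquad j\in\N,
$$
are orthonormal in $L^2(0,\infty)$, and
\begin{gather}
y\,\ell^p_j=(2j+p+1)\,\ell^p_j-\sqrt{(j+1)(j+p+1)}\;\ell^p_{j+1}-\sqrt{j(j+p)}\;\ell^p_{j-1},\label{rec}\\
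\int_\R e^{-\ii\xi x}h_jh_{j+p}\,dx=(-\ii\,{\rm sign}\,\xi)^p\,\ell_j^p(\xi^2/2),\qquad\xi\neq0 .\label{FT}
\end{gather}

\begin{lemma}\label{bessel}
Let $0\le p<N$, let $c\in\C^{N+1}$ have Euclidean norm $|c|$, and set $w:=\sum_{j=0}^Nc_jh_jh_{j+p}$.
Then, with an absolute constant $C$,
\begin{equation}\label{w}
\|w'\|_{L^2}\le CN^{1/4}|c|,\qquad\int_{|x|>4\sqrt N}|w'|\,dx\le CN2^{-N}|c| .
\end{equation}
Consequently
\begin{equation}\label{l2}
\sum_{j=0}^N|\gamma_{j,p}|^2\le C\beta^2N .
\end{equation}
\end{lemma}

\begin{proof}
Let $v:=\sum_jc_j\ell_j^p$, so that $\int_0^\infty|v|^2dy=|c|^2$.
By \eqref{rec}, multiplication by $y$ is a symmetric tridiagonal matrix in the system $(\ell^p_j)$.
Its $j$-th row has absolute sum at most $4j+2p+2$, which is at most $6N$ for $j\le N$.
Hence $\int_0^\infty y|v|^2dy\le6N|c|^2$. By Plancherel, \eqref{FT} and Cauchy--Schwarz,
$$
\|w'\|_{L^2}^2=\frac1\pi\int_0^\infty\xi^2|v(\xi^2/2)|^2d\xi
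=\frac1\pi\int_0^\infty\sqrt{2y}\,|v(y)|^2dy\le\frac{\sqrt{12N}}\pi|c|^2 .
$$

By \eqref{ladder}, multiplication by $x$ has norm at most $\sqrt{2k+2}$ on the span of $h_0,\dots,h_k$.
So $\|x^Nh_k\|\le(6N)^{N/2}$ for $k\le2N$, and
$$
\int_{|x|>4\sqrt N}h_k^2\,dx\le(6/16)^N\le2^{-N}.
$$
By \eqref{der}, the integral of $|(h_jh_{j+p})'|$ over the same set is at most $C\sqrt N2^{-N}$.
Since $\sum_j|c_j|\le\sqrt{N+1}\,|c|$, the second bound in \eqref{w} follows.

Finally, Cauchy--Schwarz on $|x|\le4\sqrt N$ and \eqref{w} give $\|w'\|_{L^1}\le C\sqrt N|c|$. Thus
$$
\Big|\sum_jc_j\gamma_{j,p}\Big|=\Big|\int b\,w'\Big|\le C\beta\sqrt N|c|\qquad\forall c\in\C^{N+1},
$$
which is \eqref{l2}.
\end{proof}

\begin{proposition}{\bf (Quasi-T\"oplitz)}\label{qt}
For every $\eta$ and $N\ge1$, the interval $[N,2N]$ contains at most $C(\beta,\eta)$ integers
which are $\eta$-singular for $B$. If $b$ satisfies \eqref{cont}, then $B$ is quasi-T\"oplitz.
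\end{proposition}

\begin{proof}
Put $r:=1/\eta$ and $J_0:=\max\{2r+2,\,8\beta r^2\}$. Let $J\ge J_0$ and $|i-J|,|k-J|\le r$. By \eqref{der},
$$
\frac12\int b\,(h_{i+1}h_k)'=\sqrt{2i+2}\,B_{i,k}-\sqrt{2k+2}\,B_{i+1,k+1}.
$$
We have $2k+2\ge J$ and $|\sqrt{(i+1)/(k+1)}-1|\le4r/J$. Therefore
$$
|B_{i+1,k+1}-B_{i,k}|\le\frac1{2\sqrt J}\Big|\int b\,(h_{i+1}h_k)'\Big|+\frac{4r\beta}J,
\qquad\frac{4r\beta}J\le\frac\eta2 .
$$
So for each $\eta$-singular $J\ge J_0$ there is a pair $(j,p)$ with
\begin{equation}\label{pair}
|j-J|\le r+1,\qquad0\le p\le2r+1,\qquad|\gamma_{j,p}|>\eta\sqrt J .
\end{equation}

Let $N\ge J_0$ and $J\in[N,2N]$. Then $j\le3N$ and $|\gamma_{j,p}|^2>\eta^2N$.
By \eqref{l2} with $3N$ in place of $N$, there are at most $C\beta^2\eta^{-2}$ such $j$ for each $p$.
Each pair $(j,p)$ accounts for at most $2r+3$ values of $J$.
This proves the first statement for $N\ge J_0$. For $N<J_0$ it is trivial.

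\smallskip

Now assume \eqref{cont}. By \eqref{pair} it is enough to show that $\gamma_{j,p}=o(\sqrt j)$ for each fixed $p$.
Fix $M>0$. For $j>p$ put $R:=4\sqrt j$ and
$$
\tilde b(x):=\frac1M\int_0^Mb(x+s/R)\,ds .
$$
This function is Lipschitz, with $|\tilde b'|\le4\beta R/M$. Integrating by parts,
$$
\Big|\int\tilde b\,(h_jh_{j+p})'\Big|\le16\beta\sqrt j/M .
$$
By \eqref{cont} and dominated convergence in $s$, we have $\int_{-R}^R|b-\tilde b|=o(R)$.
As $|b-\tilde b|\le4\beta$, it follows that $\|b-\tilde b\|_{L^2(-R,R)}=o(j^{1/4})$.
Then \eqref{w}, with $N=j$ and $w=h_jh_{j+p}$, gives
$$
\int(b-\tilde b)(h_jh_{j+p})'=o(j^{1/4})\,j^{1/4}+O(j2^{-j})=o(\sqrt j).
$$
Hence $\limsup_j|\gamma_{j,p}|/\sqrt j\le16\beta/M$, and $M$ is arbitrary.
\end{proof}

The next two lemmas describe what happens at the singular indices.

\begin{lemma}\label{dirac}
If $B_\infty$ is a limit of $B$, every eigenspace of $T+B_\infty$ is one dimensional.
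\end{lemma}

\begin{proof}
The operators $b$ and $x$ commute. By \eqref{ladder} this reads
$$
\sqrt{i+1}\,B_{i+1,k}+\sqrt i\,B_{i-1,k}=\sqrt{k+1}\,B_{i,k+1}+\sqrt k\,B_{i,k-1}.
$$
Replace $i,k$ by $i+J_n,k+J_n$, divide by $\sqrt{J_n}$ and let $n\to\infty$.
We find that $B_\infty$ commutes with the multiplication by $\cos\varphi$.

Identify $L^2(\T)$ with $L^2((0,\pi);\C^2)$ by $f\mapsto F(\varphi):=(f(\varphi),f(-\varphi))$.
Since $\cos\varphi$ is injective on $(0,\pi)$, the spectral theorem shows that $B_\infty$ commutes
with all bounded scalar multipliers. So it is the multiplication by a bounded measurable $2\times2$ matrix $M(\varphi)$.
If $f\in H^1(\T)$ is an eigenvector with eigenvalue $z$, then
$$
{\rm diag}(-\ii,\ii)\,F'=(z-M(\varphi))F\quad\text{on }(0,\pi),\qquad F(0)=(f(0),f(0)).
$$
By uniqueness for this linear system, $f$ is determined by the number $f(0)$.
\end{proof}

\begin{lemma}\label{blow}
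If $z_n\ne z_n'$ are eigenvalues of $H$ and $z_n-z_n'\to0$, then $\|P(z_n)\|\to\infty$.
\end{lemma}

\begin{proof}
The spectrum is discrete and lies in a half strip, so $J_n:=\lfloor\re z_n\rfloor\to\infty$.
Let $\phi_n,\phi_n'$ be unit eigenvectors. From any subsequence we can extract another along which
$B^{[J_n]}\rightharpoonup B_\infty$ and $z_n-J_n\to z$.
By Lemma \ref{conv}(ii) we may also assume that the translates of $\phi_n$ and $\phi_n'$
converge to unit eigenvectors of $T+B_\infty$ with eigenvalue $z$.
These are proportional, by Lemma \ref{dirac}. So $\|\phi_n-\theta\phi_n'\|\to0$ for some $\theta\in\C$.
On the other hand $P(z_n)(\phi_n-\theta\phi_n')=\phi_n$ has norm one.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Recall that $\lambda_j=2\mu_j+1$, and that $L$ and $H$ have the same Riesz projections.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

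Define $\cS$ by \eqref{defS}. By Proposition \ref{qt} it satisfies \eqref{sparse},
with an integer constant $C_0$ depending only on $\beta$.
A string of $2C_0+2$ consecutive elements of $\cS$ would contain
$N,\dots,N+C_0$ for some $N>C_0$, against \eqref{sparse}. So (A) holds with $D=2C_0+1$.

Theorem \ref{abstract} now gives parts (i) and (ii) of Theorem \ref{thm1}, and the implication (c)$\Rightarrow$(b) in (iii).
The implication (b)$\Rightarrow$(a) is clear.

Assume (a). The rank one coordinate projections of a Schauder basis are uniformly bounded.
Each $P(\lambda)$ fixes or annihilates every root vector.
So it is the sum of the coordinate projections of those basis vectors which lie in its range,
and there are at most $D$ of them. Hence $\sup_\lambda\|P(\lambda)\|<\infty$, and (c) follows from Lemma \ref{blow}.
This proves Theorem \ref{thm1}.

Under \eqref{cont} the matrix $B$ is quasi-T\"oplitz, by Proposition \ref{qt}.
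Theorem \ref{thm2} is then Theorem \ref{abstract}(i) and (iv). \qed

\subsection{Proof of Theorem \ref{thm3}}

\noindent{\bf The potential.} Let $\rho_\ell:=(J_{\ell-1}J_\ell)^{1/4}$. Then
\begin{equation}\label{rho}
\rho_\ell/\sqrt{J_\ell}\to0,\qquad\rho_{\ell+1}/\sqrt{J_\ell}\to\infty .
\end{equation}
Fix $\ell_0\geq2$ such that $\rho_{\ell+1}>4\rho_\ell$ for $\ell\ge\ell_0$.
For these $\ell$ choose a smooth even function $\chi_\ell$, supported in $\rho_\ell<|x|<\rho_{\ell+1}$, with
$$
0\le\chi_\ell\le1-1/\ell,\qquad\chi_\ell=1-1/\ell\ \ \text{on}\ \ 2\rho_\ell\le|x|\le\rho_{\ell+1}/2 .
$$
With $w_J$ as in Proposition \ref{jordan}, we define
$$
b:=\sum_{\ell\ge\ell_0}\chi_\ell\,w_{J_\ell}.
$$
The supports are disjoint and locally finite. So $b$ is smooth, $|b(x)|<1$, and $b(-x)=\overline{b(x)}$.

\smallskip\noindent{\bf The spectrum is real and simple.} Let $0\le t\le1$, and let $\phi$ be a unit eigenvector
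of $T+tB$ on $\ell^2(\N)$ with eigenvalue $z$. Then
$$
\dist(z,\N)\le\|(T-z)\phi\|=\frac t2\|b\phi\|<\frac12 .
$$
So the lines $\re z\in\Z+1/2$ contain no eigenvalue, for any $t$. By continuity in $t$,
each strip $|\re z-j|<1/2$, $j\in\N$, contains exactly one eigenvalue of $H$.
It is $\mu_j$, and it is simple. It is real, because the spectrum is symmetric about the real axis.

\smallskip\noindent{\bf The potential acts like $w_{J_\ell}$ on $u_{J_\ell}$.} We recall the classical bound
\begin{equation}\label{bulk}
h_k(x)^2\le Ck^{-1/2}\qquad\text{for }|x|\le\sqrt k,\ k\geq 1 .
\end{equation}
Indeed, $q:=(2k+1-x^2)h_k^2+(h_k')^2$ satisfies $q'=-2xh_k^2$, so $q\le q(0)$.
Moreover $q(0)\le C\sqrt k$, by \eqref{ladder} and $h_{2m}(0)^2=\pi^{-1/2}4^{-m}\binom{2m}m$.

Let $k=J_\ell$ or $k=J_\ell+1$. By \eqref{bulk}, Chebyshev's inequality and \eqref{rho}, for large $\ell$
$$
\int_{|x|<2\rho_\ell}h_k^2\le\frac{C\rho_\ell}{\sqrt k}\to0,\qquad
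\int_{|x|>\rho_{\ell+1}/2}h_k^2\le\frac{4\|xh_k\|^2}{\rho_{\ell+1}^2}=\frac{4k+2}{\rho_{\ell+1}^2}\to0 .
$$
On the remaining set $|b-w_{J_\ell}|=1/\ell$. Hence $\|(b-w_{J_\ell})u_{J_\ell}\|\to0$.
By Proposition \ref{jordan}, this means that
\begin{equation}\label{quasi}
\big\|(T+B^{[J_\ell]}-1/2)\,v\big\|\to0,\qquad v:=e_0+\ii e_1 .
\end{equation}

\smallskip\noindent{\bf Collision of eigenvalues.} From any subsequence extract another along which
$B^{[J_\ell]}\rightharpoonup B_\infty$. By \eqref{quasi}, $(T+B_\infty)v=v/2$.
The matrix $B_\infty$ is symmetric, like $B$. So $\bar v$ is an eigenvector of $(T+B_\infty)^*$ with eigenvalue $1/2$.
Moreover $\langle v,\bar v\rangle=1+\ii^2=0$.
As in Proposition \ref{jordan}, it follows that the eigenvalue $1/2$ has algebraic multiplicity at least two.

By Lemma \ref{conv}(i), for each small $\e>0$ and all large $\ell$ in the subsequence,
$H$ has at least two eigenvalues within $\e$ of $J_\ell+1/2$. They can only be $\mu_{J_\ell}$ and $\mu_{J_\ell+1}$.
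Since the first subsequence was arbitrary, $\mu_{J_\ell+1}-\mu_{J_\ell}\to0$.

These two eigenvalues are distinct. Lemma \ref{blow} gives $\|P(\lambda_{J_\ell})\|\to\infty$,
and Theorem \ref{thm1}(iii) shows that the eigenfunctions are not a basis. \qed

\end{document}
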